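\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathscr{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Cross-ratios and isotropic fibres]
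{Cross-ratios and Serre's problem for conic bundles of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14G05; 14D10, 11N36, 11G35}

\begin{abstract}
Let $\pi:X\to\P^1_\Q$ be a non-singular conic bundle of rank at most $3$, with
$n$ non-split fibres and at least one smooth isotropic fibre. A theorem of Sofos
states that the number of isotropic fibres of height at most $B$ has order of
magnitude $B^2(\log B)^{-n/2}$. We give a short proof that involves no divisor
sums. The fibres are produced as cross-ratios of algebraic numbers, the
repetitions are bounded by factorising ideals, and the count is finished by the
fundamental lemma of sieve theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a family of conics over $\Q$ the isotropic members, meaning those with a
rational point, are usually sparse. Serre~\cite{Ser} bounded their number from
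above with the large sieve and asked whether his bound is sharp. Hooley~\cite{H1}
and Guo~\cite{Guo} answered the question for diagonal plane conics, and
Hooley~\cite{H2} for all plane conics. Loughran and Smeets~\cite{LS} have since
extended both the bound and the question to general fibrations.

We are concerned with families over the projective line. Let $\pi:X\to\P^1_\Q$ be
a non-singular conic bundle, so that $X$ is a smooth projective surface and every
fibre is a plane conic. A singular fibre over a closed point $\mathfrak m$
consists of two distinct lines. It is \emph{split} when each of them is defined
over $\Q(\mathfrak m)$, and \emph{non-split} when they are conjugate. Write $n$
for the number of closed points with a non-split fibre. The sum of their degrees
is the \emph{rank} $r=r(\pi)$. With $H$ the usual height, put
\[
N(\pi,B):=\#\big\{x\in\P^1(\Q): H(x)\leq B,\ \pi^{-1}(x)(\Q)\neq\emptyset\big\}.
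\]
Serre's bound reads $N(\pi,B)\ll B^2(\log B)^{-n/2}$. Loughran~\cite{Lou} found
an asymptotic formula when $r=2$ and $n=1$, and Loughran and Matthiesen~\cite{LM}
obtained the matching lower bound when all non-split fibres lie over rational
points. Our purpose is to give a simpler proof of the following result of
Sofos~\cite[Th.~1.1]{Sof}.

\begin{theorem}\label{main}
Suppose that the non-singular conic bundle $\pi:X\to\P^1_\Q$ has rank at most $3$
and that one of its smooth fibres has a rational point. Then, as $B\to\infty$,
\[
N(\pi,B)\asymp\frac{B^2}{(\log B)^{n/2}}.
\]
\end{theorem}

The proof in~\cite{Sof} tests each fibre for local solubility. This leads to sums
of Jacobi symbols over the divisors of values of binary forms, which have to be
evaluated with a power saving and with a level of distribution. That evaluation
rests on the hyperbola method, lattice point estimates and bounds for Artin
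$L$-functions.

We write down isotropic fibres directly instead. In \S\ref{prelim} we reduce to
the pencil of conics through four points. In \S\ref{constr} we attach an isotropic
fibre of height at most $B$, given by a cross-ratio, to each of about $B^2$
integer vectors $\x$ in a cube. The main step is taken in \S\ref{mult}: under a
coprimality condition, the fibre attached to $\x$ occurs only
$O(2^{\omega(F(\x))})$ times, where $F$ is a fixed form with $n$ irreducible
factors over $\Q$. It remains to bound from below the sum of the positive
quantities $2^{-\omega(F(\x))}$, and in \S\ref{sieve} this is done with the
fundamental lemma. The same lemma gives Serre's upper bound, whose proof we
include. No character sums appear, and we use neither the Hasse principle nor a
reciprocity law.

Several ingredients are borrowed. The description of a pencil of conics by a
cross-ratio goes back to Chasles and Steiner, and Heath-Brown and
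Loughran~\cite{HBL} work with the same pencils in their study of Manin's
conjecture. Having one coordinate for each component of a singular fibre is the
idea of descent on conic bundles~\cite{CTS}, and Pl\"ucker coordinates play this
role for quintic del Pezzo surfaces in~\cite{Sko}. Proposition~\ref{prop:mult} is
similar in spirit to Heath-Brown's uniform bound for points on a conic~\cite{HB}.
The treatment of $2^{-\omega}$ by sieve weights is Hooley's neutraliser, as used
in~\cite[\S4]{Sof}; see~\cite{CKPS} for much more general lower bounds of this
kind. Large common prime factors are removed by the argument of
Ekedahl~\cite{Eke} and Poonen~\cite{Poo}.

\begin{notation}
The letter $p$ denotes a prime, $\omega(a)$ is the number of distinct prime
factors of a non-zero integer $a$, and $\nu_\p$ is the valuation at a prime ideal
$\p$. We extend $H$ to $\P^1(\overline\Q)$ as the absolute multiplicative Weil
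height. Implied constants may depend on $\pi$ and on the auxiliary data fixed
along the way, but never on $B$ or on the large parameter $M$.
\end{notation}

\section{Preliminaries}\label{prelim}

We use the standard equation of a non-singular conic bundle,
see~\cite[\S2.3]{FLS}. There are integers $b_1,b_2,b_3,c$ such that $X$ is given
in the $\P^2$-bundle $\P(\cO(b_1)\oplus\cO(b_2)\oplus\cO(b_3))$ over $\P^1$ by
\[
\sum_{i,j=1}^3 f_{ij}(s,t)u_iu_j=0 .
\]
Here $f_{ij}=f_{ji}$ is a binary form of degree $b_i+b_j+c$, and is zero if this
number is negative. The form $\Delta=\det(f_{ij})$ is separable and its roots
give the singular fibres.

\begin{lemma}[Reduction to a pencil]\label{pencil}
Theorem~\ref{main} holds when $r=0$, and $r=1$ does not occur. When $r\in\{2,3\}$
it suffices to treat surfaces
\begin{equation}\label{eq:pencil}
X:\quad sQ_1(\bu)+tQ_2(\bu)=0\quad\subset\ \P^1\times\P^2,
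\end{equation}
where the quadratic forms $Q_1,Q_2$ have integer matrices and
$\Delta=\det(sQ_1+tQ_2)$ is separable.
\end{lemma}

\begin{proof}
Contract one line in each split singular fibre, so that $\deg\Delta=r$. If $r=2$,
then blow up a rational point of a smooth fibre; this creates one split singular
fibre and makes $\deg\Delta=3$. These operations preserve $n$ and $r$, and they
change $N(\pi,B)$ by $O(1)$.

The integers $d_i=2b_i+c$ have the same parity and their sum is $\deg\Delta$. If
one of them is negative, then $f_{ii}=0$ and $\pi$ has a section. As $X$ is
smooth, a section meets every fibre in a smooth point of that fibre, so in this
case $r=0$ and all fibres are isotropic. If no $d_i$ is negative, then
$\deg\Delta\neq1$, and $(d_1,d_2,d_3)$ is $(0,0,0)$ or $(1,1,1)$. In the first
case the $f_{ij}$ are constant, so again $r=0$, and all fibres are isotropic
because one of them is. In the second case the $b_i$ are equal and the $f_{ij}$
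are linear, which is~\eqref{eq:pencil}.
\end{proof}

From now on $X$ is given by~\eqref{eq:pencil} and $r\in\{2,3\}$. Since $\Delta$ is
separable, $Q_1$ and $Q_2$ can be diagonalised simultaneously over
$\overline\Q$. One sees from this that $Q_1=Q_2=0$ consists of four points, no
three collinear, and the pencil consists of all conics through them. Let
$K\subset\mathbb C$ be the Galois extension of $\Q$ generated by these points.
Its Galois group $G$ permutes them and so acts on $\{1,2,3,4\}$.

Choose representatives $\ba_i\in K^3$ of the points with
$\sigma(\ba_i)=\ba_{\sigma i}$ for all $\sigma\in G$. Up to scaling there is one
relation $\sum c_i\ba_i=\mathbf0$, and no $c_i$ vanishes. By Hilbert's Theorem~90
it can be scaled so that $\sigma(c_i)=c_{\sigma i}$. Replacing $\ba_i$ by
$c_i\ba_i$, we have
\[
\ba_1+\ba_2+\ba_3+\ba_4=\mathbf 0,\qquad \sigma(\ba_i)=\ba_{\sigma i}.
\]
Evaluating a suitable rational linear form at the $\ba_i$, we also obtain
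distinct $\theta_1,\dots,\theta_4\in\cO_K$ with
$\sigma(\theta_i)=\theta_{\sigma i}$.

For $i\neq j$ the rule
\[
\ell_{ij}(y_1\ba_1+\dots+y_4\ba_4):=y_i-y_j
\]
defines a linear form on $K^3$. It vanishes at the two base points whose indices
are not $i,j$. The singular members of the pencil are therefore
\[
\ell_{13}\ell_{24}=0,\qquad \ell_{14}\ell_{23}=0,\qquad \ell_{12}\ell_{34}=0,
\]
and $G$ permutes the six lines as it permutes the pairs $\{i,j\}$. Let $E$ be the
set of the $2r$ pairs whose lines lie in non-split fibres. If $r=2$, we number
the points so that $\ell_{12}\ell_{34}=0$ is the split fibre. Then $G$ preserves
both $\{1,2\}$ and $\{3,4\}$, and $E=\{13,24,14,23\}$. The group $G$ is transitive
on the geometric components of each non-split fibre, so it has exactly $n$ orbits
on $E$.

For each $p$ unramified in $K$, fix a prime of $K$ above $p$ and let
$\sigma_p\in G$ be its Frobenius element. If $G'$ is a subgroup of $G$, the number
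of fixed points of $\sigma_p$ on $G/G'$ is the number of primes of degree one above
$p$ in the fixed field of $G'$. The prime ideal theorem thus gives, for a finite
$G$-set $Y$ with $j$ orbits,
\[
\sum_{p<z}\frac{\#\{y\in Y:\sigma_py=y\}}{p}=j\log\log z+O(1).
\]
Let $\alpha(p)$ be the number of elements of $E$ fixed by $\sigma_p$, and let
$\beta(p)$ be the number of singular members whose two lines are interchanged by
$\sigma_p$. The $r$ singular members made of lines from $E$ form $n$ orbits, and
$\sigma_p$ fixes $\alpha(p)/2+\beta(p)$ of them. Hence
\begin{equation}\label{mertens}
\sum_{p<z}\frac{\alpha(p)}p=n\log\log z+O(1),\qquad
\sum_{p<z}\frac{\beta(p)}p=\frac n2\log\log z+O(1).
\end{equation}

\section{Construction of the isotropic fibres}\label{constr}

Put $k=r-1$ and $m=4k$. Let $\x=(x_1,\dots,x_m)$ list the coefficients of two
polynomials $\varphi,\psi$ of degree less than $2k$, and define four column
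vectors by
\[
\bv_i(\x)=\binom{\xi_i}{\eta_i}:=
\binom{\varphi(\theta_i)}{\psi(\theta_i)}\quad(i\leq 2k),
\qquad
\bv_i(\x)=\binom{\xi_i}{\eta_i}:=\binom{\theta_i}{1}\quad(2k<i\leq4).
\]
By Vandermonde's determinant, the $\xi_i,\eta_i$ with $i\leq2k$ are $m$
independent linear forms in $\x$. For $\x\in\Z^m$ we have $\bv_i\in\cO_K^2$ and
$\sigma(\bv_i)=\bv_{\sigma i}$. For a pair $e=\{i,j\}$ with $i<j$ let
\[
P_e=P_{ij}:=\det(\bv_i,\bv_j)\in\cO_K[\x].
\]
Then $\sigma(P_e)=\pm P_{\sigma e}$, and we have the Pl\"ucker relation
\begin{equation}\label{plucker}
P_{12}P_{34}=P_{13}P_{24}-P_{14}P_{23}.
\end{equation}
For $e\in E$, the polynomial $P_e$ is the quadratic form $\xi_i\eta_j-\xi_j\eta_i$
of rank $4$ if $r=3$, and the linear form $\xi_i-\theta_j\eta_i$ if $r=2$. In both
cases these forms have degree $k$, are irreducible and are pairwise
non-proportional. We set
\[
\varrho:=\frac{P_{13}P_{24}}{P_{14}P_{23}},
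\qquad
F:=\prod_{\substack{\{i,j\}\in E\\ i<j}}(\theta_i-\theta_j)P_{ij}.
\]
Thus $\varrho$ is the cross-ratio of the four numbers $\xi_i/\eta_i$. The factors
of $F$ are permuted by $G$, so $F\in\Z[\x]$. Its degree is at most $12$.

Pick a primitive $\x_0\in\Z^m$ at which $F\eta_1\eta_2\eta_3\eta_4$ does not
vanish, and a closed cube $\cC\subset\R^m$ centred at $\x_0$ on which it has no
zero. Making a unimodular change of variables before choosing the cube, we may
suppose that $\x_0=(0,\dots,0,1)$. By homogeneity,
\begin{equation}\label{size}
|P_e(\x)|\asymp M^k\qquad(\x\in M\cC,\ e\in E).
\end{equation}
For integral $\x$ the same holds for all conjugates of $P_e(\x)$, as these are
the numbers $\pm P_{\sigma e}(\x)$.

\begin{proposition}[Cross-ratios]\label{prop:cross}
There is a constant $C>0$ such that
\[
N(\pi,CM^{m/2})\geq\#\{\varrho(\x):\x\in\Z^m\cap M\cC\}.
\]
\end{proposition}

\begin{proof}
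Given $\x\in\Z^m\cap M\cC$, let $\bu=\sum_{i=1}^4(\xi_i/\eta_i)\ba_i$. This vector
is fixed by $G$, so it lies in $\Q^3$. From
$\ell_{ij}(\bu)=P_{ij}(\x)/(\eta_i\eta_j)$ we get
\[
\frac{\ell_{13}(\bu)\ell_{24}(\bu)}{\ell_{14}(\bu)\ell_{23}(\bu)}=\varrho(\x),
\]
with non-zero numerator and denominator. The forms $\ell_{13}\ell_{24}$ and
$\ell_{14}\ell_{23}$ span the same space over $K$ as $Q_1$ and $Q_2$. Hence there
is a fixed $\Phi\in\mathrm{PGL}_2(K)$ with
\[
\Phi(\varrho(\x))=[Q_2(\bu):-Q_1(\bu)]\in\P^1(\Q).
\]
The fibre over this point contains the rational point $\bu$. Since $\varrho(\x)$
is a quotient of algebraic integers all of whose conjugates are $O(M^{2k})$, we
have $H(\Phi(\varrho(\x)))\ll H(\varrho(\x))\ll M^{2k}=M^{m/2}$. Finally, $\Phi$
is injective.
\end{proof}

\section{Bounding the repetitions}\label{mult}

We now restrict $\x$ so that the $P_e(\x)$ are essentially coprime. Let
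$R\in\Z[x_1,\dots,x_{m-1}]$ be the resultant of $F$ and $\partial F/\partial x_m$
with respect to $x_m$. The form $F$ is squarefree, and its leading coefficient in
$x_m$ is the non-zero constant $F(\x_0)$. Therefore $R\neq0$.

Fix an integer $D\geq\max(24,|F(\x_0)|)$ so large that the following holds for
every prime $\p$ of $K$ above a prime $p>D$. The prime $\p$ is unramified, and
modulo $\p$ the polynomial $R$ is non-zero, the $\theta_i$ are distinct, and each
$P_e$ with $e\in E$ is still a non-zero linear form or a quadratic form of rank
$4$. For $p>D$, call $\x\in\Z^m$ \emph{exceptional at $p$} if $p$ divides both
$F(\x)$ and $R(\x)$. Put $W=(D!)^2$ and
\begin{align*}
\cB&:=\{\x\in\Z^m\cap M\cC:\x\equiv\x_0\ (\mathrm{mod}\ W)\},\\
\cA&:=\{\x\in\cB:\x\text{ is not exceptional at any }p>D\}.
\end{align*}

If $\p$ divides two of the numbers $P_e(\x)$, $e\in E$, then it divides $F(\x)$
and, by the product rule, $(\partial F/\partial x_m)(\x)$. So it divides $R(\x)$.
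For $\p\mid p$ and $p>D$ this shows that
\begin{equation}\label{coprime}
\x\text{ not exceptional at }p
\ \Longrightarrow\
\p\mid P_e(\x)\text{ for at most one }e\in E .
\end{equation}
For $\p\mid W$ we have $\nu_\p(F(\x_0))\leq\nu_\p(D!)<\nu_\p(W)$, and hence
\begin{equation}\label{small}
\nu_\p(P_e(\x))\leq\nu_\p(F(\x))=\nu_\p(F(\x_0))<\nu_\p(W)
\qquad(\x\in\cB,\ e\in E).
\end{equation}

\begin{proposition}[Multiplicity]\label{prop:mult}
For every $\x\in\cA$ we have
\[
\#\{\y\in\cA:\varrho(\y)=\varrho(\x)\}\ll2^{\omega(F(\x))}.
\]
\end{proposition}

\begin{proof}
We determine in turn the valuations of the $P_e(\y)$, the numbers $P_e(\y)$
themselves, and the vector $\y$.

\emph{The valuations.}
Write $T_1=P_{13}P_{24}$, $T_2=P_{14}P_{23}$ and $T_3=P_{12}P_{34}$. If
$\varrho(\y)=\varrho(\x)$, then by~\eqref{plucker} there is $\mu\in K^*$ with
$T_j(\y)=\mu T_j(\x)$ for all $j$. Let $\p\nmid W$. By~\eqref{coprime}, at most one
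of $T_1(\x),\dots,T_r(\x)$ is divisible by $\p$, and likewise for $\y$. As
$r\geq2$, the least valuation is zero in both lists, and so $\nu_\p(\mu)=0$.

If $\p\nmid F(\x)$, it follows that $\nu_\p(P_e(\y))=0$ for all $e\in E$. If
$\p\mid F(\x)$, there is exactly one $j\leq r$ with
$\nu_\p(T_j(\y))=\nu_\p(T_j(\x))>0$, and by~\eqref{coprime} one of the two factors
of $T_j(\y)$ carries the whole of this valuation. So there are at most two
possibilities for $(\nu_\p(P_e(\y)))_{e\in E}$. Since
$\nu_{\sigma\p}(P_{\sigma e}(\y))=\nu_\p(P_e(\y))$, the choice at one prime above
$p$ determines the choice at all the others. The vectors $\y$ therefore fall into
at most $2^{\omega(F(\x))}$ classes, on each of which $\nu_\p(P_e(\y))$ is
constant for all $e\in E$ and $\p\nmid W$. It remains to show that each class has
$O(1)$ elements.

\emph{The numbers.}
Fix $\y$ in a class and let $\y'$ run through that class. For $e\in E$, the number
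$WP_e(\y')/P_e(\y)$ lies in $\cO_K$ by~\eqref{small}, and its conjugates are $O(1)$
by~\eqref{size}. There are only $O(1)$ such numbers. So there are $O(1)$
possibilities for $(P_e(\y'))_{e\in E}$.

\emph{The vector.}
Finally, fix $\y\in\cA$ and suppose that $\y'\in\cA$ satisfies $P_e(\y')=P_e(\y)$
for all $e\in E$. If $r=2$, the $P_e$ are four independent linear forms in four
variables, so $\y'=\y$. If $r=3$, let $\gamma$ be the $2\times2$ matrix with
$\gamma\bv_i(\y)=\bv_i(\y')$ for $i=1,2$. Cramer's rule expresses $\bv_3,\bv_4$ in
terms of $\bv_1,\bv_2$ with coefficients depending only on the $P_e$, so the same
equation holds for $i=3,4$. Thus
\[
\gamma=\big(\bv_i(\y')\ \ \bv_j(\y')\big)\big(\bv_i(\y)\ \ \bv_j(\y)\big)^{-1}
\qquad\text{for all }i\neq j .
\]
This formula shows that $\gamma$ is fixed by $G$, that its entries are $O(1)$
by~\eqref{size}, and that $P_e(\y)\gamma$ has entries in $\cO_K$ for every $e$.
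By~\eqref{coprime} and~\eqref{small}, the matrix $W\gamma$ then has entries in
$\Z$. There are therefore $O(1)$ possibilities for $\gamma$, and $\gamma$
determines $\y'$.
\end{proof}

The number of values of $\varrho$ on $\cA$ is the sum over $\x\in\cA$ of the
reciprocal of the quantity just estimated. Propositions~\ref{prop:cross}
and~\ref{prop:mult} thus give
\begin{equation}\label{key}
N(\pi,CM^{m/2})\gg\sum_{\x\in\cA}2^{-\omega(F(\x))}.
\end{equation}

\section{Applying the fundamental lemma}\label{sieve}

\subsection{Sieving in a cube}
Write $\Pi(z)=\prod_{p<z}p$. We quote the following special case
of~\cite[Lem.~6.3]{IK}; the dimension condition imposed there follows from our
bound on $g(p)$ and Mertens' theorem.

\begin{lemma}[Fundamental lemma]\label{funda}
For each $\kappa\geq1$ there is $A\geq1$ with the following property. Let $z\geq2$
and let $g$ be multiplicative, with $0\leq g(p)\leq\min(1/2,\kappa/p)$. Then there
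are numbers $\lambda_d^\pm\in[-1,1]$, vanishing for $d>z^A$, such that
$\lambda_1^\pm=1$,
\[
\sum_{d\mid q}\lambda_d^-\leq0\leq\sum_{d\mid q}\lambda_d^+
\qquad(q\mid\Pi(z),\ q>1),
\]
and
\[
\frac12\prod_{p<z}(1-g(p))\leq\sum_{d\mid\Pi(z)}\lambda_d^\pm g(d)
\leq2\prod_{p<z}(1-g(p)).
\]
\end{lemma}

In the next lemma $m,W,\x_0$ and the cube $\cC$ may be any fixed data, with $\cB$
defined from them as in \S\ref{mult}.

\begin{lemma}\label{cube}
Fix $\kappa\geq1$, let $M$ be large and put $z=M^{1/(4A)}$. For each $p$ let
$h_p:(\Z/p^2\Z)^m\to[0,1]$ have mean value $g(p)\leq\min(1/2,\kappa/p)$, and
suppose that $h_p=0$ for $p\mid W$. Then
\[
\sum_{\x\in\cB}\ \prod_{p<z}(1-h_p(\x))\asymp M^m\prod_{p<z}(1-g(p)).
\]
\end{lemma}

\begin{proof}
For $d\mid\Pi(z)$ put $h_d=\prod_{p\mid d}h_p$ and $g(d)=\prod_{p\mid d}g(p)$. We
have
\[
\sum_{d\mid\Pi(z)}\lambda_d^-h_d\leq\prod_{p<z}(1-h_p)
\leq\sum_{d\mid\Pi(z)}\lambda_d^+h_d .
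\]
Indeed, Lemma~\ref{funda} gives this when every $h_p$ is $0$ or $1$, and all three
expressions are affine in each $h_p$ separately. Let $d\leq z^A=M^{1/4}$. A residue
class modulo $Wd^2$ has $\vol(\cC)(M/(Wd^2))^m+O((M/d^2)^{m-1})$ points in $M\cC$.
By the Chinese remainder theorem,
\[
\sum_{\x\in\cB}h_d(\x)=\vol(\cC)(M/W)^mg(d)+O(d^2M^{m-1}).
\]
The errors add up to $O(M^{m-1/4})$. This is negligible, because
$\prod_{p<z}(1-g(p))\gg(\log M)^{-\kappa}$, and the last assertion of
Lemma~\ref{funda} completes the proof.
\end{proof}

\subsection{The lower bound}
Let $h_p=0$ for $p\leq D$, and for $p>D$ define
\[
h_p(\x)=
\begin{cases}
1&\text{if $\x$ is exceptional at $p$},\\
1/2&\text{if $p\mid F(\x)$ and $\x$ is not exceptional at $p$},\\
0&\text{if $p\nmid F(\x)$}.
\end{cases}
\]
Let $p>D$. Once $x_1,\dots,x_{m-1}$ are fixed, $F$ has at most $12$ roots $x_m$
modulo $p$, since $p\nmid F(\x_0)$. So $g(p)\leq12/p\leq1/2$. Moreover $R$ does not
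involve $x_m$ and vanishes on a proportion $O(1/p)$ of the classes modulo $p$. The
exceptional classes therefore have proportion $O(p^{-2})$.

Let $\p$ be the chosen prime above $p$. If $h_p(\x)=1/2$, then $\p\mid P_e(\x)$ for
exactly one $e=\{i,j\}\in E$, by~\eqref{coprime}. As $\sigma_p\p=\p$, uniqueness
forces $\sigma_pe=e$. For such $e$ the form $(\theta_i-\theta_j)P_{ij}$ is fixed by
$\sigma_p$, so its reduction modulo $\p$ has coefficients in $\F_p$. This reduction
is a non-zero linear form or a quadratic form of rank $4$, and so vanishes on a
proportion $p^{-1}+O(p^{-2})$ of $\F_p^m$. We conclude that
\[
g(p)\leq\frac{\alpha(p)}{2p}+O(p^{-2}).
\]
Lemma~\ref{cube} with $\kappa=12$ and~\eqref{mertens} now yield
\begin{equation}\label{lower}
\sum_{\x\in\cB}\ \prod_{p<z}(1-h_p(\x))\gg\frac{M^m}{(\log M)^{n/2}}.
\end{equation}

A vector $\x\in\cB\setminus\cA$ contributes to this sum only if it is exceptional
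at some $p\geq z$. We claim that there are $O(M^m/z)$ such vectors. Those with
$R(\x)=0$ number $O(M^{m-1})$. For the others, fix $x_1,\dots,x_{m-1}$. The
non-zero integer $R(\x)$ is bounded by a fixed power of $z$, so it has $O(1)$ prime
factors $p\geq z$. For each of them, $p\mid F(\x)$ leaves $O(M/p+1)=O(M/z)$ values
of $x_m$. This proves the claim, and so~\eqref{lower} remains true with $\cA$ in
place of $\cB$.

For $\x\in\cA$ we have $0<|F(\x)|\ll M^{12}$, so $F(\x)$ has $O(1)$ prime factors
outside the interval $(D,z)$. Hence
$2^{-\omega(F(\x))}\gg\prod_{p<z}(1-h_p(\x))$. Choosing $M$ so that $CM^{m/2}=B$,
we deduce from~\eqref{key} that
\[
N(\pi,B)\gg\frac{B^2}{(\log B)^{n/2}}.
\]

\subsection{The upper bound}
We follow Serre's argument~\cite{Ser}, with Lemma~\ref{cube} in place of the large
sieve. For all large $p$ the cubic $\Delta$ is separable modulo $p$, the singular
members of the pencil over $\overline\F_p$ are the reductions of the three pairs of
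lines in \S\ref{prelim}, and Frobenius acts on the six lines as $\sigma_p$ does.
Exactly $\beta(p)$ roots of $\Delta$ in $\P^1(\F_p)$ therefore give a pair of
conjugate lines. Put $h_p(s,t)=1$ if $p^2\nmid\Delta(s,t)$ and $[s:t]$ reduces to
one of these roots. Put $h_p(s,t)=0$ otherwise, and also for the finitely many
remaining $p$. The roots being simple, for large $p$ the mean value of $h_p$ is
\[
g(p)=\frac{\beta(p)}p\Big(1-\frac1p\Big)^2 .
\]

If $h_p(s,t)=1$, then $sQ_1+tQ_2$ has no primitive zero $\bu\in\Z^3$. Indeed, $\bu$
would reduce to the intersection of the two conjugate lines, which is their only
point over $\F_p$. In a basis of $\Z^3$ beginning with $\bu$, the matrix of
$sQ_1+tQ_2$ would have top left entry zero, with the first row and column divisible
by $p$. This would give $p^2\mid\Delta(s,t)$.

We apply Lemma~\ref{cube} with $m=2$, $W=1$, $\cC=[-1,1]^2$, $\kappa=3$ and $M=B$.
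Together with~\eqref{mertens} it gives
\[
N(\pi,B)\leq\sum_{|s|,|t|\leq B}\ \prod_{p<z}(1-h_p(s,t))
\ll\frac{B^2}{(\log B)^{n/2}},
\]
and Theorem~\ref{main} is proved.

\begin{thebibliography}{CKPS24}

\bibitem[CKPS24]{CKPS}
S.~Chan, P.~Koymans, C.~Pagano and E.~Sofos,
\emph{Averages of multiplicative functions along equidistributed sequences},
arXiv:2402.08710.

\bibitem[CTS87]{CTS}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc,
\emph{La descente sur les vari\'et\'es rationnelles, II},
Duke Math. J. \textbf{54} (1987), 375--492.

\bibitem[Eke91]{Eke}
T.~Ekedahl,
\emph{An infinite version of the Chinese remainder theorem},
Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem[FLS18]{FLS}
C.~Frei, D.~Loughran and E.~Sofos,
\emph{Rational points of bounded height on general conic bundle surfaces},
Proc. Lond. Math. Soc. \textbf{117} (2018), 407--440.

\bibitem[Guo95]{Guo}
C.~R.~Guo,
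\emph{On solvability of ternary quadratic forms},
Proc. Lond. Math. Soc. \textbf{70} (1995), 241--263.

\bibitem[HB97]{HB}
D.~R.~Heath-Brown,
\emph{The density of rational points on cubic surfaces},
Acta Arith. \textbf{79} (1997), 17--30.

\bibitem[HBL25]{HBL}
D.~R.~Heath-Brown and D.~Loughran,
\emph{Manin's conjecture for quintic del Pezzo surfaces with a conic bundle structure},
arXiv:2506.02829.

\bibitem[Hoo93]{H1}
C.~Hooley,
\emph{On ternary quadratic forms that represent zero},
Glasgow Math. J. \textbf{35} (1993), 13--23.

\bibitem[Hoo07]{H2}
C.~Hooley,
\emph{On ternary quadratic forms that represent zero, II},
J. reine angew. Math. \textbf{602} (2007), 179--225.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski,
\emph{Analytic number theory},
Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[Lou18]{Lou}
D.~Loughran,
\emph{The number of varieties in a family which contain a rational point},
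J. Eur. Math. Soc. \textbf{20} (2018), 2539--2588.

\bibitem[LM19]{LM}
D.~Loughran and L.~Matthiesen,
\emph{Frobenian multiplicative functions and rational points in fibrations},
arXiv:1904.12845.

\bibitem[LS16]{LS}
D.~Loughran and A.~Smeets,
\emph{Fibrations with few rational points},
Geom. Funct. Anal. \textbf{26} (2016), 1449--1482.

\bibitem[Poo03]{Poo}
B.~Poonen,
\emph{Squarefree values of multivariable polynomials},
Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem[Ser90]{Ser}
J.-P.~Serre,
\emph{Sp\'ecialisation des \'el\'ements de $\mathrm{Br}_2(\Q(T_1,\dots,T_n))$},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 397--402.

\bibitem[Sko93]{Sko}
A.~N.~Skorobogatov,
\emph{On a theorem of Enriques--Swinnerton-Dyer},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{2} (1993), 429--440.

\bibitem[Sof16]{Sof}
E.~Sofos,
\emph{Serre's problem on the density of isotropic fibres in conic bundles},
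Proc. Lond. Math. Soc. \textbf{113} (2016), 261--288; arXiv:1602.03140.

\end{thebibliography}

\end{document}
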